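# A short proof of Nishinou's theorem on adiabatic limits of Hermitian–Yang–Mills connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishinou showed that a sequence of rank two Hermitian–Yang–Mills (HYM) connections on a collapsing Kähler four-torus determines a Lagrangian double section of the mirror torus. We give a short proof of this theorem and of the smooth convergence of the connections. The proof uses no analysis of bubbles. It also shows that the exceptional set is finite, and it covers the non-reduced case, in which Nishinou left convergence open.

## 1. Introduction

### Setting

Let $B$ and $T$ be quotients of $\mathbb R^2$ by lattices, with coordinates $(s,t)$ and $(x,y)$. For $0<\epsilon\le1$, give $X=B\times T$ the Kähler structure
$$g_\epsilon=ds^2+dt^2+\epsilon^2(dx^2+dy^2),\qquad \omega_\epsilon=\epsilon(ds\wedge dx+dt\wedge dy).$$
The mirror is $M=B\times T^*$, where $T^*$ is the dual torus, with
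$$\check\omega=ds\wedge dx^*+dt\wedge dy^*,\qquad \check\Omega=(ds+i\,dx^*)\wedge(dt+i\,dy^*).$$

This is the full setting of [N, §2]. There $X$ is a Kähler torus, fibred with a section, and its metric $\sum g_{ij}ds_ids_j+\sum g^{ij}dx_idx_j$ is semi-flat and Ricci-flat, with $\det g=1$. Since $\pi_1(X)$ is abelian, the monodromy is trivial. So $\partial_x,\partial_y$ are global Killing fields, and they are parallel by Bochner's theorem. Thus $g_{ij}$ is constant. An $SL(2,\mathbb R)$ change of coordinates makes it the identity and preserves the formulas for $\omega_\epsilon$, $\check\omega$ and $\check\Omega$.

Fix a rank two Hermitian bundle $E\to X$. A unitary connection with curvature $F$ is HYM for $\omega_\epsilon$ exactly when
$$F_{st}=\epsilon^{-2}F_{xy},\qquad F_{sy}=F_{tx},\qquad F_{sx}+F_{ty}=4cI. \tag{1}$$
Here $c\in i\mathbb R$ is a fixed nonzero multiple of $\deg E=\int_X c_1(E)\wedge\omega_1$.

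We use the rotated complex coordinates
$$z=s+it,\qquad w=x-iy,\qquad \xi=\pi(y^*+ix^*).$$
Then $T^*=\mathbb C/\Gamma$, where the functions $e_\gamma=\exp(\gamma\bar w-\bar\gamma w)$, $\gamma\in\Gamma$, are the characters of $T$. The point $\xi$ represents the flat line bundle $d+\xi\,d\bar w-\bar\xi\,dw$.

The *spectrum* of a connection on $T$ is the set of eigenvalues of $\nabla_{\bar w}$. It is $\Gamma$-invariant, so we regard it as a subset of $T^*$. A flat unitary connection is a sum of flat line bundles, and these make up its spectrum.

### The theorem

**Theorem.** *Let $\epsilon_\nu\to0$, and let $\nabla_\nu$ be HYM connections on $E$ for $\omega_{\epsilon_\nu}$. Let $\Sigma_\nu(z)$ be the spectrum of $\nabla_\nu$ on $T_z=\{z\}\times T$. After passing to a subsequence, there are a finite set $S\subset B$ and a set $L\subset M$, with fibres $L_z$, such that the following hold.*

**I.** *The set $L$ is a compact complex curve for a translation-invariant complex structure on $M$. Either $L\to B$ is a double cover whose sheets meet over finitely many points, or $L$ is a section, which we count twice. We have $\Sigma_\nu(z)\to L_z$ locally uniformly on $B\setminus S$. The smooth part of $L$ is Lagrangian for $\check\omega$. It satisfies the special Lagrangian condition $\operatorname{Im}\check\Omega|_L=0$ if and only if $\deg E=0$, and in particular if $c_1(E)=0$.*

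**II.** *After unitary gauge transformations, $\nabla_\nu$ converges in $C^\infty_{\rm loc}$ on $(B\setminus S)\times T$. The limit satisfies the last two equations of (1). Its restriction to $T_z$ is the sum of the two flat line bundles given by $L_z$.*

### Earlier work and what is new

Part I is Nishinou's main theorem [N, Theorem 2.6]. Stability is needed there only to supply the HYM connections. Part II strengthens the analytic version [N, Theorem 3.1] in three ways:

- The set $S$ is finite rather than countable. This possibility is raised in [N, §6].
- The curve $L$ may be non-reduced. This case is excluded from the proof in [N] by Assumption (B); see [N, Remark 6.26].
- The whole $U(2)$ connection converges, including all of its trace part.

Nishinou's proof follows the three-type classification of bubbles of Dostoglou and Salamon [DS]. It needs a study of complex gauge orbits, an energy gap for instantons on $\mathbb R^2\times T^2$, and several gauge-patching constructions. I know of no other proof in this generality.

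The closest later results are these. Datar and Jacob [DJ] and Datar, Jacob and Zhang [DJZ] treat $SU(n)$ connections on collapsing K3 surfaces, a harder geometry which we do not consider. In [DJZ], $W^{1,p}$ convergence is proved by a blow-up argument, under non-degeneracy assumptions on the spectral covers. Fu and Zhang [FZ], continuing work of Fu, obtain exponentially accurate asymptotics on a product torus for a fixed bundle built from a smooth spectral curve.

Our proof obtains $L$ by applying Montel's theorem to theta functions. For convergence, we choose a non-unitary frame in which the $\bar\partial$-operator is constant along the fibres. In this frame one coefficient of the connection is harmonic, and its derivatives give the curvature. Two applications of Caccioppoli's inequality then reduce the problem to estimating a single scalar function.

Several ideas are borrowed. Spectral covers come from Friedman, Morgan and Witten [FMW], and their limits appear in [N, DJZ]. The frame is the relative Fourier–Mukai frame that Mochizuki uses for doubly periodic instantons [M1]. Step 3 of §5 adapts the asymptotic orthogonality estimate of Simpson and Mochizuki for Higgs bundles [Si, M2]. Small-energy estimates on collapsed spaces are also used in [DJZ].

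## 2. Preliminaries

A superscript $\circ$ denotes the trace-free part. By (1), $F^\circ$ is anti-self-dual (ASD). The closed form $\operatorname{tr}F$ has constant self-dual part, so it is harmonic. It is therefore the constant form determined by $c_1(E)$. Since $\operatorname{tr}F_{xy}=\epsilon_\nu^2\operatorname{tr}F_{st}$ for all $\nu$, we have $\operatorname{tr}F_{xy}=0$. So $E$ is trivial on the fibres, and
$$F_{\bar z\bar w}=cI,\qquad F^\circ_{z\bar z}+\epsilon^{-2}F_{w\bar w}=0. \tag{2}$$

We usually drop the index $\nu$. Constants $C$ never depend on $\nu$. Tensors are measured with $g_\epsilon$, while subscripts such as $w,\bar w$ refer to coordinate vector fields. We write $\langle\psi\rangle$ for the mean over a fibre, and $\|\psi\|=\langle|\psi|^2\rangle^{1/2}$.

A *ball* means a Euclidean ball in the universal cover of $(X,g_\epsilon)$. If a ball $\mathbb B$ of radius $r\ge\epsilon$ lies over a disc $D\subset B$, counting fundamental domains gives
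$$\int_{\mathbb B}|\psi|^2\le Cr^2\int_D\|\psi\|^2. \tag{3}$$

By (2), the covariant Laplacian on $\operatorname{End}E$ is
$$\Delta=-\nabla^*\nabla=4(\nabla_z\nabla_{\bar z}+\epsilon^{-2}\nabla_w\nabla_{\bar w}).$$
Call $\psi$ *harmonic* if $\Delta\psi=0$. If $\psi$ is harmonic on $D\times T$ and $\chi\in C_c^\infty(D)$ is real, integration by parts gives Caccioppoli's inequality
$$\int_D\chi^2\|\nabla\psi\|^2\le4\int_D|d\chi|^2\|\psi\|^2. \tag{4}$$

A trace-free $2\times2$ matrix $m$ is unitarily conjugate to $\left(\begin{smallmatrix}\lambda&n\\0&-\lambda\end{smallmatrix}\right)$, and then $|[m,m^*]|^2=2|n|^4+8|\lambda n|^2$. Hence
$$|m|^2\le2|\lambda|^2+|[m,m^*]|, \tag{5}$$
and
$$m^2=I\quad\Longrightarrow\quad |m-m^*|\le|[m,m^*]|,\qquad |m|^2=2+\tfrac12|m-m^*|^2. \tag{6}$$

Besides linear elliptic estimates and basic complex geometry, we use four standard facts. None concerns adiabatic limits.

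**(F1) Uhlenbeck's regularity theorem** [DK, §2.3]. There is $\eta_0>0$ with the following property. If an ASD $SO(3)$ connection on a Euclidean four-ball $\mathbb B$ of radius $r$ has energy $\int_{\mathbb B}|F|^2\le\eta_0$, then at the centre
$$|\nabla^k\psi|\le C_kr^{-k-2}\Big(\int_{\mathbb B}|\psi|^2\Big)^{1/2}\qquad(k\ge0).$$
This holds for $\psi=F$, and for harmonic sections $\psi$ of the complexified adjoint bundle. The second case is the linear interior estimate in Uhlenbeck's gauge.

**(F2) Compactness** [DK, §4.4.2]. Suppose a sequence of unitary connections on a fixed bundle has curvature, and all covariant derivatives of curvature, locally uniformly bounded for a fixed metric. Then a subsequence converges in $C^\infty_{\rm loc}$ modulo gauge.

**(F3) The determinant line bundle** [Q, BGS]. Let $Y$ be a compact complex manifold, and let $\mathcal E\to Y\times T$ be a holomorphic bundle of degree zero on $T$. Then $\{y:H^0(T,\mathcal E_y)\ne0\}$ is the zero set of a holomorphic section of a line bundle on $Y$. The first Chern class of that line bundle depends only on the topology of $\mathcal E$.

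**(F4) The Appell–Humbert theorem** [Mu, §§2–3]. Holomorphic sections of a line bundle on a complex torus are represented by entire functions $\theta$ for which $|\theta|e^{-Q}$ is periodic. Here $Q$ is a real quadratic form that depends only on the first Chern class.

## 3. One fibre

A *pair* is a subset $\{\alpha_1,\alpha_2\}$ of $T^*$, possibly with $\alpha_1=\alpha_2$. Two pairs are within Hausdorff distance $\delta$ exactly when their points can be matched within $\delta$.

A rank two connection on $T$ is *$\delta$-close* to a pair if, in some unitary frame,
$$\nabla_{\bar w}=\partial_{\bar w}+\alpha+\beta,\qquad \alpha=\operatorname{diag}(\alpha_1,\alpha_2),\qquad \sup|\beta|\le\delta.$$
This does not depend on the lifts of the $\alpha_j$ to $\mathbb C$, because we may multiply the frame vectors by characters.

Choose lifts that minimise first $|\alpha_1|$ and then $|\alpha_1-\alpha_2|$. Let $\ell$ be the length of a shortest nonzero vector of $\Gamma$. Then $|\alpha|\le C$, and the triangle inequality gives
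$$|\alpha_i-\alpha_j+\gamma|\ge\ell/2\qquad(0\ne\gamma\in\Gamma). \tag{7}$$
Let $U$ be the union of the open discs of radius $\ell/4$ about $\alpha_1$ and $\alpha_2$.

**Lemma 1.** *There are $\kappa,C>0$, depending only on $T$, with the following property. Suppose $\nabla$ is $\delta$-close to $\{\alpha_1,\alpha_2\}$, with $\delta\le\kappa$ and $\|F_{w\bar w}\|\le1$. Then the spectral projection*
$$\Pi=\frac1{2\pi i}\oint_{\partial U}(\xi-\nabla_{\bar w})^{-1}d\xi$$
*is defined and has rank two. Any $L^2$-orthonormal basis of its range is a frame of the bundle. In this frame*
$$\nabla_{\bar w}=\partial_{\bar w}+\phi,\qquad \nabla_w=\partial_w+a,$$
*where $\phi$ is constant, and:*

*(a) the spectrum is a pair within $C\delta$ of $\{\alpha_1,\alpha_2\}$;*

*(b) $\|[\phi,\psi]\|\le C\|\nabla_{\bar w}\psi\|$ for every endomorphism $\psi$;*

*(c) $\|\phi^\circ\|^2+\|a^\circ\|^2\le C(\rho^2+\|F_{w\bar w}\|)$, where $\rho$ is the diameter of the spectrum in $T^*$.*

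*Proof.* By (7), the contour $\partial U$ has distance at least $\ell/4$ from the eigenvalues of $\partial_{\bar w}+\alpha$. So the resolvent of this operator on $\partial U$ is uniformly bounded from $L^4$ to $W^{1,4}\subset C^0$. Its spectral projection is the fibre mean. By the Neumann series, $\Pi$ differs from the mean by $O(\delta)$ as an operator $L^4\to C^0$.

Thus $\Pi$ has rank two, and its range has an orthonormal basis that is uniformly $O(\delta)$-close to the given unitary frame. This basis is smooth by elliptic regularity. It is a frame, with Gram matrix $H=I+O(\delta)$ and $\langle H\rangle=I$. In particular, matrix norms in this frame are uniformly equivalent to Hermitian norms. Other orthonormal bases differ by a constant unitary matrix, so it suffices to treat this one.

The operator $\nabla_{\bar w}$ preserves the range of $\Pi$, so $\phi$ is constant. Let $e=I+O(\delta)$ be the matrix of the new frame. Taking the mean of $(\partial_{\bar w}+\alpha+\beta)e=e\phi$ gives $\phi=\alpha+O(\delta)$. By Gershgorin's theorem, $\phi$ has eigenvalues $\xi_j=\alpha_j+O(\delta)$. Fourier expansion shows that the spectrum is $\{\xi_1,\xi_2\}$, which proves (a). For small $\kappa$, (7) shows that either $\rho=|\xi_1-\xi_2|$ or $\rho\ge\ell/4$. In both cases $|\xi_1-\xi_2|\le C\rho$.

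On the $e_\gamma$-mode of an endomorphism, $\nabla_{\bar w}$ acts by $\gamma+\operatorname{ad}\phi$. For $\gamma\ne0$ and small $\kappa$, (7) bounds its inverse by $4/\ell$. Hence
$$\|\psi-\langle\psi\rangle\|+|[\phi,\langle\psi\rangle]|\le C\|\nabla_{\bar w}\psi\|.$$
Since $\phi$ is bounded, this proves (b).

Put $f=F_{w\bar w}$. Since $\phi$ is constant, $f=-\nabla_{\bar w}a$. Therefore
$$\|a-\langle a\rangle\|+\|[\phi,a]\|\le C\|f\|.$$
Unitarity of $\nabla$ says that $\partial_wH=Ha+\phi^\dagger H$, where $\dagger$ is the conjugate transpose. Taking means gives
$$\phi^\dagger+\langle a\rangle=-\big\langle H(a-\langle a\rangle)\big\rangle.$$
So $\|a+\phi^\dagger\|\le C\|f\|$, and hence $|[\phi,\phi^\dagger]|\le C\|f\|$. Now (5) gives the bound on $\phi^\circ$ in (c). The bound on $a^\circ$ follows because $\|f\|^2\le\|f\|$. ∎

## 4. The multisection: proof of Part I

**Lemma 2.** *After passing to a subsequence, there is a finite set $S_0\subset B$ such that, for every compact $K\subset B\setminus S_0$ and all large $\nu$:*

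*(a) $F^\circ$ has energy at most $\eta_0$ on every ball of radius $\epsilon$ centred over $K$;*

*(b) for $z\in K$, we have $\|F_{w\bar w}\|\le1$ on $T_z$, the set $\Sigma_\nu(z)$ is a pair, and $\nabla|_{T_z}$ is $\kappa/2$-close to it.*

*Proof.* The measures $\epsilon^2\|F^\circ\|^2\,ds\,dt$ on $B$ have fixed total mass, by Chern–Weil theory. Pass to a weakly convergent subsequence. For $\eta>0$ to be chosen, let $S_0$ be the finite set of atoms of the limit with mass at least $\eta$.

Every other point lies in a disc whose measure is less than $\eta$ for large $\nu$. By (3), the balls in (a) have energy at most $C\eta$. This proves (a) for small $\eta$. By (F1), the $k$-th covariant derivatives of $F_{w\bar w}$ in $x,y$ are then at most $C_k\sqrt\eta$, with $C_k$ depending only on $T$.

Given $\delta>0$, these bounds force $\nabla|_{T_z}$ to be $\delta$-close to some pair once $\eta$ is small. Indeed, by (F2), a sequence of counterexamples on $T$ with $\eta\to0$ would subconverge modulo gauge to a flat connection, which is $0$-close to a pair. By Lemma 1(a), $\nabla|_{T_z}$ is then $C\delta$-close to its own spectrum. Choose first $\delta$ and then $\eta$ small. ∎

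**The spectral curves.** Give $M$ the complex structure with coordinates $z$ and $\zeta=\xi-c\bar z$. Then $M$ is a complex torus and $M\to B$ is holomorphic.

Let $\mathcal E\to M\times T$ be $E$ twisted by the dual Poincaré bundle, with connection
$$\nabla_\nu-\xi\,d\bar w+\bar\xi\,dw.$$
Here $\gamma\in\Gamma$ acts by translating $\xi$ and multiplying sections by $e_\gamma$. By (2), the $(0,2)$ part of the curvature is
$$c\,d\bar z\wedge d\bar w-(d\xi)^{0,1}\wedge d\bar w=0.$$
So $\mathcal E$ is holomorphic. Its restriction to $\{(z,\xi)\}\times T$ has a nonzero holomorphic section exactly when $\xi\in\Sigma_\nu(z)$.

By (F3) and (F4), the set $\{(z,\xi):\xi\in\Sigma_\nu(z)\}$ is the zero set of an entire function $\theta_\nu(z,\zeta)$. Moreover $|\theta_\nu|e^{-Q}$ is periodic, with $Q$ independent of $\nu$. By Lemma 2(b), $\theta_\nu\not\equiv0$ for large $\nu$.

**The limit.** Normalise so that $\max|\theta_\nu|e^{-Q}=1$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $\theta$. The function $|\theta|e^{-Q}$ is periodic with maximum $1$, so $\theta\not\equiv0$.

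The zero set of $\theta$ is a compact curve in $M$. It contains finitely many fibres, say those over $S_1\subset B$. Let $L$ be the union of its other components. By Hurwitz's theorem, $\Sigma_\nu(z)\to L_z$ in Hausdorff distance, locally uniformly on $B\setminus S_1$.

By Lemma 2(b), $L_z$ has one or two points for $z\notin S_0\cup S_1$. So the finite map $L\to B$ has degree one or two. In the first case $L$ is a section. In the second, its two sheets meet over finitely many points.

**The Lagrangian condition.** The $(2,0)$-form
$$dz\wedge d\zeta=\big(\pi\operatorname{Im}\check\Omega+2ic\,ds\wedge dt\big)+i\pi\check\omega$$
vanishes on the complex curve $L$. Since $ic$ is real, on the smooth part of $L$ we get
$$\check\omega|_L=0,\qquad \pi\operatorname{Im}\check\Omega|_L=-2ic\,ds\wedge dt|_L.$$
The last form vanishes identically exactly when $c=0$. This proves Part I for any finite $S\supset S_0\cup S_1$. ∎

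## 5. Convergence: proof of Part II

Let $\rho_\nu(z)$ be the diameter of $\Sigma_\nu(z)$.

**Lemma 3.** *After passing to a subsequence, there is a finite set $S\supset S_0\cup S_1$ such that, for every compact $K\subset B\setminus S$ and all large $\nu$,*
$$\sup_K\rho_\nu\le C_K\inf_K\rho_\nu.$$

*Proof.* If $L$ has degree two, add to $S_0\cup S_1$ the points where its sheets meet. Then $\rho_\nu$ converges uniformly on $K$ to a positive continuous function.

Suppose $L$ is a section, so that $\rho_\nu\to0$ locally uniformly off $S_0\cup S_1$. Let $L_\nu$ be the union of the components of $\{\theta_\nu=0\}$ that are not fibres. By Lemma 2(b), it has degree one or two over $B$. If the degree is one along a subsequence, then $\rho_\nu=0$ on $K$ and we are done.

Otherwise, let $\zeta_1,\zeta_2$ be the local sheets of $L_\nu$, and let $\wp$ be the Weierstrass function of $\Gamma$. Since $\wp$ is even, $R_\nu=\wp(\zeta_1-\zeta_2)$ is a meromorphic function on $B$. Since $\wp:T^*\to\mathbb P^1$ is Lipschitz,
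$$\deg R_\nu\le C\int_B\big(|\zeta_1'|^2+|\zeta_2'|^2\big)\le C\operatorname{Area}(L_\nu)\le C.$$
The last bound holds because the divisor of $\theta_\nu$ has fixed homology class.

Pass to a subsequence along which the degree is constant and the zeros $u_j$ and poles $v_j$ of $R_\nu$ converge. Add their limits to $S_0\cup S_1$. If $G$ is the suitably normalised Green function of $B$, then
$$\log|R_\nu(z)|=\text{const}+\sum_j\big(G(z-u_j)-G(z-v_j)\big).$$
This has uniformly bounded oscillation on $K$. Finally, $|R_\nu|$ is uniformly comparable to $\rho_\nu^{-2}$ on $K$, because $\rho_\nu\to0$ there. ∎

**Proposition 4.** *Every $z_0\in B\setminus S$ has a neighbourhood over which, for each $k$, the components of $\nabla^kF^\circ$ in the coordinates $s,t,x,y$ are bounded independently of $\nu$.*

*Proof.* Take $\nu$ large. By Lemma 2(b) and Part I, there is a disc $D\Subset B\setminus S$ about $z_0$ such that $\nabla|_{T_z}$ is $\kappa$-close to the fixed pair $L_{z_0}$ for all $z\in D$. We shall shrink $D$ finitely many times, independently of $\nu$. Put
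$$\tau=\max\Big(1,\ \epsilon^{-1}\sup_D\rho_\nu\Big),\qquad\text{so that}\quad 1\le\tau\le C/\epsilon.$$
The number $\tau$ stays fixed when $D$ shrinks.

**Step 1. A harmonic potential for the curvature.**

Apply Lemma 1 on all fibres over $D$, with the same contour. The projections $\Pi$ depend smoothly on $z$. Since $[\nabla_{\bar z},\nabla_{\bar w}]=c$,
$$[\nabla_{\bar z},\Pi]=\frac c{2\pi i}\oint_{\partial U}(\xi-\nabla_{\bar w})^{-2}d\xi=0.$$
Choose orthonormal bases of the ranges smoothly in $z$. They form a frame of $E$ over $D\times T$. Both $\nabla_{\bar z}$ and $\nabla_{\bar w}$ preserve the ranges, so their connection matrices in this frame depend only on $z$.

Regard $\phi$ and $a$ as endomorphisms of $E$ through this frame. The formula for the curvature becomes
$$F_{\bar z\bar w}=\nabla_{\bar z}\phi,\qquad F_{w\bar z}=-\nabla_{\bar z}a,\qquad F_{w\bar w}=-\nabla_{\bar w}a.$$
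Also $\nabla_{\bar w}\phi=0$. So by (2), $\phi^\circ$ is holomorphic, and $b=a^\circ/\epsilon$ satisfies
$$F^\circ_{w\bar z}=-\epsilon\nabla_{\bar z}b,\qquad F^\circ_{z\bar z}=\epsilon^{-1}\nabla_{\bar w}b. \tag{8}$$
These two components determine $F^\circ$, by (2) and unitarity. In particular $|F^\circ|\le C|\nabla b|$.

The Bianchi identity shows that $b$ is harmonic:
$$\tfrac{\epsilon}{4}\Delta b=-\nabla_zF^\circ_{w\bar z}+\nabla_wF^\circ_{z\bar z}=\nabla_{\bar z}F^\circ_{zw}=0.$$

**Step 2. Bounds by powers of $\tau$.**

Dividing Lemma 1(c) by $\epsilon^2$ gives
$$\|\phi^\circ/\epsilon\|^2+\|b\|^2\le C(\tau^2+\|F^\circ\|).$$
Apply (4) to $b$ with cutoff $\chi^2$:
$$\int\chi^4\|F^\circ\|^2\le C\int\chi^2\|b\|^2\le C\tau^2+C\Big(\int\chi^4\|F^\circ\|^2\Big)^{1/2}.$$
Absorbing the last term and shrinking $D$, we obtain
$$\int_D\big(\|F^\circ\|^2+\|b\|^2+\|\phi^\circ/\epsilon\|^2\big)\le C\tau^2. \tag{9}$$

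Let $r=\max(\epsilon,r_0/\tau)$, with $r_0$ a small constant. Every ball of radius $r$ centred over the concentric disc $\frac12D$ has energy at most $\eta_0$. If $r=\epsilon$, this is Lemma 2(a). Otherwise (3) and (9) bound the energy by $Cr^2\tau^2=Cr_0^2$.

Since $r\ge r_0/\tau$, (F1) and (3) give
$$\sup_{\frac12D\times T}|\nabla^k\psi|\le C_k\tau^{k+1}\Big(\int_D\|\psi\|^2\Big)^{1/2} \tag{10}$$
for $\psi=F^\circ$ and for every trace-free harmonic $\psi$. The same holds with $D$ replaced by any fixed smaller disc. After shrinking $D$, therefore,
$$|\nabla^kF^\circ|+|\nabla^kb|\le C_k\tau^{k+2}. \tag{11}$$
The coordinate vector fields have length at most $1$. So this proves the proposition for those $\nu$ with $\tau=1$.

**Step 3. An almost parallel involution.**

Now suppose $\tau>1$. By Lemma 3, $\rho_\nu\ge\epsilon\tau/C$ on $D$. The eigenvalues $\pm\lambda(z)$ of $\phi^\circ$ therefore satisfy $|\lambda|\ge\epsilon\tau/C$. Since $\lambda^2=-\det\phi^\circ$ is holomorphic and nowhere zero, we may take $\lambda$ holomorphic. Put
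$$p=\phi^\circ/\lambda,\qquad \sigma=p-p^*,$$
where $*$ is the Hermitian adjoint.

Then $p$ is holomorphic and $p^2=I$. Hence $p$, $p^*$ and $\sigma$ are harmonic. By (9), $\int_D\|\sigma\|^2\le C$. By (6) and Lemma 1(b), on each fibre
$$\|\sigma\|\le\|[p,p^*]\|=\frac{\|[\phi,p^*]\|}{|\lambda|}\le\frac{C}{\epsilon\tau}\|\nabla_{\bar w}\sigma\|\le\frac C\tau\|\nabla\sigma\|.$$
Combining this with (4) gives
$$\int\chi^2\|\sigma\|^2\le C\tau^{-2}\int|d\chi|^2\|\sigma\|^2.$$
Iterating over $N$ nested discs between $D$ and $\frac12D$, we find $\int_{\frac12D}\|\sigma\|^2\le C_N\tau^{-2N}$ for every $N$.

Call a tensor $\psi$ *negligible* if $|\nabla^k\psi|\le C_{k,N}\tau^{-N}$ for all $k$ and $N$. By (10), $\sigma$ is negligible after shrinking $D$. So $p$ is bounded, by (6). Since $\bar\partial p=0$ and $\partial p^*=0$, the derivative $\nabla p=\partial\sigma$ is negligible. So is $[F^\circ,p]=d_\nabla\nabla p$.

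**Step 4. The remaining scalar equation.**

Put $h=\frac12\operatorname{tr}(bp)$. Every trace-free $2\times2$ matrix $m$ satisfies $mp+pm=\operatorname{tr}(mp)I$, and so
$$m=\tfrac12\operatorname{tr}(mp)\,p+\tfrac12[m,p]\,p.$$
Apply this to (8). Since $p$ is holomorphic, we get, up to negligible terms,
$$F^\circ_{w\bar z}=-\epsilon(\partial_{\bar z}h)\,p,\qquad F^\circ_{z\bar z}=\epsilon^{-1}(\partial_{\bar w}h)\,p.$$
All covariant derivatives of $p$ and of negligible terms are bounded. It remains to bound all coordinate derivatives of the functions $\epsilon\,\partial_{\bar z}h$ and $\epsilon^{-1}\partial_{\bar w}h$.

Since $b$ and $p$ are harmonic, $\Delta h=\operatorname{tr}(\nabla b\cdot\nabla p)$. This is negligible, by (11) and Step 3. Also $\int_D\|h\|^2\le C\tau^2$, by (9). Use (3) and the interior estimates for the scalar Laplacian on balls of fixed radius. After shrinking $D$, they give
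$$|\nabla^kh|\le C_k\tau\le C_k/\epsilon.$$
Thus a coordinate derivative of $h$ containing $j$ derivatives in $x,y$ is $O(\epsilon^{j-1})$.

In particular, all coordinate derivatives of $\epsilon\,\partial_{\bar z}h$ are bounded. Let $u$ be any coordinate derivative of $\epsilon^{-1}\partial_{\bar w}h$, of order zero or more. Then $\partial_xu$ and $\partial_yu$ are bounded, since they involve $j\ge2$ fibre derivatives of $h$. But $u$ has mean zero on each fibre, so $u$ is bounded too. ∎

**Proof of Part II.** The form $\operatorname{tr}F$ is constant and independent of $\nu$. So Proposition 4 and (F2) give a subsequence that converges in $C^\infty_{\rm loc}$ on $(B\setminus S)\times T$, modulo gauge.

The last two equations of (1) do not involve $\epsilon$, and they pass to the limit. The first gives $F_{xy}=\epsilon^2F_{st}\to0$, so the limit is flat on each fibre.

Let $\Sigma$ be the spectrum of the limit on $T_z$. Then $\nabla_\nu|_{T_z}$ is $o(1)$-close to $\Sigma$, so $\Sigma_\nu(z)\to\Sigma$ by Lemma 1(a). By Part I, $\Sigma=L_z$. ∎

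**Remark (the $SO(3)$ formulation).** Theorem 3.1 of [N] is stated for ASD connections on an $SO(3)$ bundle that is trivial on the fibres. The cohomology of $X$ is torsion-free, so $w_2$ has an integral lift, which we may choose to vanish on the fibres. The bundle is therefore $\mathfrak{su}(E)$ for some $E$ that is trivial on the fibres.

Fix a connection of constant curvature on $\det E$. The lifted connections satisfy (2), with a fixed $c\in\mathbb C$. We used $c\in i\mathbb R$ only for the Lagrangian condition, so the convergence proof applies unchanged. The limit is flat on the fibres and satisfies $F^\circ_{\bar z\bar w}=0$, which is Nishinou's equation $*F_{mix}=-F_{mix}$.
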